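# A Scalar Proof of the Secrecy Sum Rate Bounds for the Gaussian Many-to-One Interference Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—He and Yener used nested lattice codes to determine the secrecy sum capacity of the symmetric $K$-user many-to-one channel to within $\log_2(K-1)$ bits under very strong interference. We give a short, self-contained proof of their achievable rate and their upper bound, without assuming symmetry. Each user draws a random codebook from a Gaussian distribution, and the interferers' residues modulo one real number are made public. The paper shows that: (i) the achievable rate follows from three single-letter estimates, with no high-dimensional lattices, (ii) the upper bound, in a slightly stronger form, needs no entropy power inequality, and (iii) the same proof reduces the gap to $(\frac12+o(1))\log_2 K$ bits.

## I. INTRODUCTION

In the many-to-one channel with confidential messages, one receiver hears $K-1$ interferers. It must recover its own message and learn nothing about theirs. The interference therefore has to be removable, while its components hide one another.

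Lattice alignment makes the interference removable, as Bresler, Parekh and Tse showed without secrecy constraints [3]. He and Yener [1] added secrecy using nested lattice codes. Their proof needs lattices that are good for both covering and channel coding, an extension of the Erez–Zamir error analysis [4] to non-Gaussian noise, a representation theorem for sums of lattice points, and an outer multiple access wiretap code. Their journal paper [2] treats all channel gains by layering such codes, with an additive loss of order $K^2\log K$. We know of no earlier proof of the rate in [1] that avoids high-dimensional lattices.

Scalar constellations with i.i.d. codebooks are a simpler tool. Xie and Ulukus [5] combined them with cooperative jamming [6] to find secure degrees of freedom. Dytso, Tuninetti and Devroye [7] used them to approximate the two-user interference capacity. The obstacle here is precision. The rate in [1] allows a *total* loss of $\log_2(K-1)$ bits, so a constant shaping loss per user is too much.

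We overcome this by keeping every input Gaussian and conditioning on its residue modulo a step $\Delta$. This is the one-dimensional case of dithered probabilistic shaping as analyzed by Campello, Dadush and Ling [8]. That fine discrete Gaussian inputs nearly achieve capacity is due to Ling and Belfiore [9]. Our observation is that publishing the residues aligns the interference without increasing the leakage beyond its Gaussian value, $\frac12\log_2(K-1)$. The other half of the allowance then pays for working in one dimension.

For the converse we keep the reduction in [1], which builds on [10], [11]. We replace its use of the generalized entropy power inequality by conditioning on all inputs but one.

Rates are in nats, and $C(x)=\frac12\ln(1+x)$. We write $m=K-1$, $[x]^+=\max\{x,0\}$ and $X_{<i}=(X_1,\dots,X_{i-1})$. The residue $x \bmod \Delta$ is taken in $[-\Delta/2,\Delta/2)$.

## II. PRELIMINARIES

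The only coding result we use is Shannon's random coding theorem, in the following form. Let $(D^n,X^n,V^n)$ be i.i.d. copies of $(D,X,V)$, and let $R<I(X;V|D)<\infty$. Place $X^n$ at a random position in a list of $e^{nR}$ words. Given $D^n$, draw the other words independently from the conditional law of $X^n$. Then the position can be recovered from the list and $(D^n,V^n)$ with vanishing error probability. Indeed, fix $\gamma$ with $R<\gamma<I(X;V|D)$, and accept a word if its likelihood ratio exceeds $e^{n\gamma}$. The true word passes by the law of large numbers, and each other word passes with probability at most $e^{-n\gamma}$.

We also need to know that a wrapped Gaussian is nearly uniform. The entropy deficit below is the capacity of the mod-$\Delta$ channel of [12].

*Lemma 1:* Let $m\ge2$, $v>0$ and

$$\Delta=2\pi\sqrt{v/\ln(10m)}. \tag{1}$$

Every Gaussian variable $G$ with variance at least $v$ satisfies

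$$h(G \bmod \Delta)\ge \ln\Delta-\frac1{7m}. \tag{2}$$

*Proof:* Let $G\sim\mathcal N(\mu,\sigma^2)$ and $q=e^{-2\pi^2\sigma^2/\Delta^2}$, so that $q^2\le 1/(10m)$. The Fourier coefficients of the density of $G \bmod \Delta$ are values of the characteristic function of $G$. Hence this density is $(1+g)/\Delta$, where

$$g(x)=2\sum_{k\ge1}q^{k^2}\cos\frac{2\pi k(x-\mu)}{\Delta}.$$

Since $q<0.224$, we have $|g|\le 2q/(1-q^3)<\frac12$. Therefore

$$(1+g)\ln(1+g)=g+\sum_{k\ge2}\frac{(-g)^k}{k(k-1)}\le g+\Big(\frac12+\frac16\Big)g^2 .$$

Averaging over a period gives

$$\ln\Delta-h(G \bmod \Delta)\le\frac43\sum_{k\ge1}q^{2k^2}\le\frac{4}{3(10m-1)}\le\frac1{7m}.\qquad∎$$

## III. SYSTEM MODEL

There are $K\ge3$ users. The receivers observe

$$Y_i=X_i+Z_i\quad(1\le i\le m),\qquad Y_K=S+X_K+Z_K,\qquad S=\sum_{i=1}^m\sqrt{a_i}\,X_i,$$

where $a_i>0$ and the $Z_i$ are independent standard Gaussian variables. The messages $W_1,\dots,W_K$ are independent and uniform. Each encoder may use private randomness, and obeys the average power constraint $E\|X_i^n\|^2\le nP_i$ with $P_i>0$.

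A rate tuple is achievable if each receiver recovers its own message with vanishing error probability and

$$\frac1n I(W_1,\dots,W_m;Y_K^n)\to0. \tag{3}$$

Receivers $1,\dots,m$ observe nothing about the other users' messages. As usual, limits of achievable tuples are achievable. Let $R^*$ be the largest achievable sum rate.

## IV. ACHIEVABLE RATES

Let $P=\min_{i\le m}P_i$ and $Q=\min_{i\le m}a_iP_i$.

*Theorem 1:* Put $v=\min\{1+P_K,\ Q/(1+P)\}$. Then

$$R^*\ge (m-1)C(P)+\frac12\ln\frac{12\,v}{7m\ln(10m)}. \tag{4}$$

In particular, if

$$Q\ge(1+P_K)\Big(P+\frac{K-2}{K-1}\Big), \tag{5}$$

then

$$R^*\ge\big[(K-2)C(P)-\ln(K-1)\big]^++C(P_K). \tag{6}$$

Condition (5) is implied by hypothesis (3) of [1], so this contains [1, Theorem 2].

We first reduce the problem to a single-letter one, using Wyner's binning argument [13] with user $m$ as a jammer.

*Lemma 2:* Let $X_1,\dots,X_K$ be conditionally independent given a random variable $D$, with $EX_i^2\le P_i$. Put $r_i=I(X_i;Y_i|D)$ and $L=I(X_{<m};S|D)$. If these are finite, then

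$$R^*\ge\sum_{i<m}r_i+r_K-L. \tag{7}$$

*Proof:* For $i<m$ let $\ell_i=I(X_i;S,X_{<i}|D)$. By conditional independence and the chain rule, $\sum_{i<m}\ell_i=L$. Fix $\varepsilon>0$.

User $i<m$ has one codeword for each pair $(W_i,M_i)$. The message $W_i$ has rate $[r_i-\ell_i-\varepsilon]^+$, and $M_i$ is a private uniform index of rate $[\ell_i-\varepsilon]^+$. User $K$ has one codeword for each message, at rate $[r_K-\varepsilon]^+$.

Draw $D^n$ i.i.d. Given $D^n$, draw all codewords of user $i$ independently from the conditional law of $X_i^n$. Let $\mathcal C$ consist of $D^n$ and the codebooks; it is known to everyone. User $m$ has no message and sends a private sample from the conditional law of $X_m^n$. Averaged over $\mathcal C$, the channel inputs and $D^n$ are i.i.d. with the given single-letter law, so the random coding theorem applies to each codebook separately.

Every user with a positive message rate has total rate below $r_i$, so all messages are decoded with vanishing error probability.

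For secrecy, write $W=W_{<m}$ and $M=M_{<m}$. An observer who knows $(W,S^n,\mathcal C)$ can decode $M_1,\dots,M_{m-1}$ in turn, because each nontrivial $M_i$ has rate below $\ell_i$. Fano's inequality gives

$$I(M;S^n|W,\mathcal C)\ge n(L-m\varepsilon)-o(n).$$

On the other hand,

$$I(W,M;S^n|\mathcal C)\le I(W,M,\mathcal C;S^n|D^n)=I(X_{<m}^n;S^n|D^n)=nL.$$

Subtracting, and using data processing,

$$I(W;Y_K^n|\mathcal C)\le I(W;S^n|\mathcal C)\le nm\varepsilon+o(n).$$

Finally, $\frac1n\|X_i^n\|^2\to EX_i^2$ in $L^1$, and so does its conditional mean given $\mathcal C$. By Markov's inequality, for large $n$ some value of $\mathcal C$ has error probability at most $\varepsilon$, leakage at most $2nm\varepsilon$, and powers at most $(1+\varepsilon)P_i$. Fix this value and append $\lceil\varepsilon n\rceil$ silent channel uses to meet the power constraints. Letting $\varepsilon\to0$ along a diagonal sequence gives (3) and (7). ∎

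*Proof of Theorem 1:* Label the interferers so that $a_mP_m$ is the largest of the $a_iP_i$. Take independent $X_i\sim\mathcal N(0,P_i)$, take $\Delta$ from (1), and set

$$D_i=\sqrt{a_i}\,X_i \bmod \Delta,\qquad D=(D_1,\dots,D_m).$$

The inputs remain independent given $D$, and

$$S\equiv D_1+\dots+D_m \pmod \Delta. \tag{8}$$

We estimate the three kinds of terms in (7). All are finite, since $r_i\le C(P_i)$ and $L$ is bounded in (11).

1) *The interferers.* For $i<m$, add independent Gaussian noise to $Y_i$ to obtain $Y_i'$ with signal-to-noise ratio exactly $P$. Given $Y_i'$, the variable $\sqrt{a_i}X_i$ is Gaussian with variance $a_iP_i/(1+P)\ge v$. Since $D_i$ is a function of $X_i$ and $h(D_i)\le\ln\Delta$, Lemma 1 gives

$$r_i\ge I(X_i;Y_i'|D_i)=C(P)-h(D_i)+h(D_i|Y_i')\ge C(P)-\frac1{7m}. \tag{9}$$

2) *User $K$.* By (8), the pair $(Y_K,D)$ determines $(X_K+Z_K)\bmod\Delta$. The variable $X_K+Z_K$ is Gaussian with variance $1+P_K\ge v$, and $Z_K \bmod \Delta$ has second moment at most $1$. As $X_K$ is independent of $D$,

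$$r_K\ge h\big((X_K+Z_K)\bmod\Delta\big)-h(Z_K \bmod \Delta)\ge\ln\Delta-\frac1{7m}-\frac12\ln(2\pi e). \tag{10}$$

3) *The leakage.* By (8), $D_m$ is a function of $(S,D_{<m})$. Also, $D_{<m}$ is a function of $X_{<m}$. Hence

$$L\le I(X_{<m};S,D_m|D_{<m})=I(X_{<m};S|D_{<m})\le I(X_{<m};S)=\frac12\ln\frac{\sum_{i\le m}a_iP_i}{a_mP_m}\le\frac12\ln m. \tag{11}$$

Substituting (9)–(11) and (1) into (7),

$$R^*\ge(m-1)C(P)+\frac12\ln\frac{2\pi v}{e^{9/7}\,m\ln(10m)}.$$

Since $2\pi e^{-9/7}>1.73>\frac{12}{7}$, this proves (4).

Now assume (5), and put $u=m-\frac1{1+P}$. Then $v\ge(1+P_K)u/m$, so (4) gives

$$R^*\ge(m-1)C(P)+C(P_K)-\ln m+\frac12\ln\frac{12u}{7\ln(10m)}. \tag{12}$$

If the bracket in (6) is not positive, user $K$ achieves (6) by transmitting alone. Otherwise it suffices to check that $\frac{12}{7}u\ge\ln(10m)$.

- For $m=2$, a positive bracket means $P>3$. Thus $\frac{12}7u>3>\ln20$.
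- For $m\ge3$, we have $\frac{12}7u>\frac{12}7(m-1)>\ln(10m)$. The last inequality holds at $m=3$, because $\frac{24}7>3.42>\ln30$, and its left side grows faster. ∎

*Remark 1:* In [1, (8)], user $i$ transmits at power $Q/a_i$, whereas the decoding condition [1, (9)] is written with $P_i$. Decoding at rate $C(P)$ in that scheme needs $Q/a_i\ge P$, which can fail when the gains differ. Here every user transmits at full power, so the theorem is proved in its stated generality.

## V. UPPER BOUND ON THE SECRECY SUM RATE

Let $c=\max\{1,a_1,\dots,a_m\}$ and $b_i=a_i/c\le1$.

*Theorem 2:*

$$R^*\le\sum_{i=1}^KC(P_i)-\max_{j\le m}C(b_jP_j). \tag{13}$$

A maximum is at least an average, so (13) implies [1, Theorem 3], where the subtracted term is $C\big(\frac1m\sum_{j\le m} b_jP_j\big)$.

*Proof:* All signals in this proof are vectors of length $n$. Write $W=(W_1,\dots,W_m)$, $X=(X_1,\dots,X_m)$ and $V=S+Z_K$. Since $X_K$ is independent of $(W,V)$, the chain rule and (3) give

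$$I(X_K;Y_K)+I(W;V)=I(W,X_K;Y_K)=I(W;Y_K)+I(X_K;Y_K|W)\le o(n)+nC(P_K).$$

The last step uses $I(X_K;Y_K|W)\le I(X_K;Y_K|W,X)\le nC(P_K)$. By Fano's inequality at each receiver,

$$n\sum_{i=1}^KR_i\le\sum_{i\le m}I(W_i;Y_i)-I(W;V)+nC(P_K)+o(n). \tag{14}$$

Let $\tilde Z$ be independent standard Gaussian noise, and set

$$\tilde V=\sum_{i\le m}\sqrt{b_i}X_i+\tilde Z,\qquad \tilde Y_i=\sqrt{b_i}X_i+\tilde Z.$$

These are stochastically degraded versions of $V$ and $Y_i$. Fix $j\le m$, and let $X_{-i}$ denote $X$ without $X_i$. The inputs are independent, and remain so given $W$. Therefore

$$I(X;\tilde V)\ge I(X_j;\tilde V|X_{-j})=I(X_j;\tilde Y_j),$$

$$I(X;\tilde V|W)\le\sum_{i\le m}I(X_i;\tilde V|W,X_{-i})=\sum_{i\le m}I(X_i;\tilde Y_i|W_i)\le\sum_{i\le m}I(X_i;Y_i|W_i).$$

Since $I(W;V)\ge I(W;\tilde V)=I(X;\tilde V)-I(X;\tilde V|W)$, we obtain

$$\sum_{i\le m}I(W_i;Y_i)-I(W;V)\le\sum_{i\le m}I(X_i;Y_i)-I(X_j;\tilde Y_j). \tag{15}$$

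For $i\ne j$, use $I(X_i;Y_i)\le nC(P_i)$. For $i=j$, use the Gaussian wiretap bound [14]

$$I(X_j;Y_j)-I(X_j;\tilde Y_j)\le n\big(C(P_j)-C(b_jP_j)\big). \tag{16}$$

Together with (14) and (15), this gives (13).

For completeness we prove (16). It is trivial if $b_j=1$. Otherwise, realize $\tilde Y_j$ as $\sqrt{b_j}Y_j+\sqrt{1-b_j}Z'$, with $Z'$ independent standard Gaussian noise. The left side of (16) is

$$h(Y_j)-h(\tilde Y_j)=h(Y_j|\tilde Y_j)-\frac n2\ln\big(2\pi e(1-b_j)\big).$$

Estimate $Y_j$ by $\frac{\sqrt{b_j}(1+P_j)}{1+b_jP_j}\tilde Y_j$. The mean square error per symbol is at most $\frac{(1-b_j)(1+P_j)}{1+b_jP_j}$. The Gaussian maximum entropy bound on $h(Y_j|\tilde Y_j)$ now gives (16). ∎

## VI. COMPARISON OF THE ACHIEVABLE RATE AND THE UPPER BOUND

Suppose that $P_1=\dots=P_m=P$ and that (5) holds. The gains need not be equal. Condition (5) forces every $a_i>1$, so $\max_j b_j=1$, and Theorem 2 reads

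$$R^*\le(K-2)C(P)+C(P_K).$$

By (6), the gap is at most $\ln(K-1)$ nats, that is, $\log_2(K-1)$ bits per channel use. This is the gap result of [1].

Keeping the last term of (12) and using $u>m-1$, the gap in bits is also at most

$$\frac12\log_2\frac{7m^2\ln(10m)}{12(m-1)}=\frac12\log_2K+\frac12\log_2\ln K+O(1).$$

*Remark 2:* The theorems concern the sum rate, and the two schemes divide it differently. The scheme of [1] gives user $K$ the full rate $C(P_K)$. Ours moves part of the loss to user $K$, through (10), and gives the interferers a total rate of at least $(m-1)C(P)-\frac12\ln m-\frac17$.

## VII. CONCLUSION

We have proved the achievable secrecy sum rate, the upper bound and the gap of [1] from the random coding theorem and elementary entropy inequalities. The only structure needed is the scalar congruence (8). It lets receiver $K$ remove the interference in (10), and it shows in (11) that the public residues add nothing to the Gaussian leakage.
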